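\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{Im}}
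\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Separation of spectral parameters]{Separation of spectral parameters and nonabelian parameter groups for the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T25 (Primary); 82B23, 14L10 (Secondary)}
\keywords{Yang--Baxter equation, regular $R$-matrix, spectral variety, parameter group, degeneracy divisor}

\begin{abstract}
Let $R(x,y)$ be a finite-dimensional regular solution of the quantum Yang--Baxter equation whose spectral parameters run over a complex variety of any dimension. We assume no difference property and no quasi-classical limit. In this paper, we prove that every hypersurface along which $R$ or its partial transpose degenerates has the form $f(x)=g(y)$ near a general point. We deduce which complex Lie groups can be the parameter group of a regular dualizable solution. Among simple groups, only the group $\SL_2$ of the free-fermion model occurs, up to isogeny. We also prove that a solution with a nondegenerate Hamiltonian depends on a single spectral variable, up to one-site factors. The proofs rest on two facts: (1) the Lax operator of a simple module has no points of indeterminacy, and (2) fusion at a point of a divisor lowers the degeneracy along that divisor.
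\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space with $2\le \dim V<\infty$, and let $X$ be a complex variety. A rational map $R\colon X\times X\dashrightarrow \End(V\otimes V)$ is a solution of the \emph{Yang--Baxter equation} if
\begin{equation}\label{eqn:YB}
R_{12}(y,z)\,R_{23}(x,z)\,R_{12}(x,y)=R_{23}(x,y)\,R_{12}(x,z)\,R_{23}(y,z)
\end{equation}
on $V^{\otimes 3}$. It is said to be \emph{regular} if $R(x,x)=\id$. Regular solutions give integrable spin chains with nearest-neighbor interaction. In the best known examples, the \emph{spectral variety} $X$ is a curve. For the classical Yang--Baxter equation, this is explained by Belavin--Drinfeld \cite{BD}: for a nondegenerate solution with values in a simple Lie algebra, all but one of the coordinates of a vector spectral parameter act through automorphisms of the Lie algebra.

The quantum equation is less rigid. The free-fermion six-vertex model has a regular solution with $X=\SL_2$ that depends only on $yx^{-1}$ (see \cite{KBI, BBF} and Example~\ref{eg:ff}). This leads to two questions. One is whether a regular solution can couple $x$ and $y$ in a truly higher-dimensional way. Can it degenerate, for instance, along the hypersurface $\sum x_iy_i=0$ of $\PP^2\times\PP^2$? The other is which nonabelian groups can play the role of $\SL_2$.

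To our knowledge, both questions have been open for $\dim V>2$. We answer them for every $V$.

\subsection{Main results and ideas of proofs}

\subsubsection{Separation of spectral parameters}

Equation \eqref{eqn:YB} is unchanged when $R$ is multiplied by a scalar function, so the poles of $R$ have no intrinsic meaning. The intrinsic object is the \emph{degeneracy divisor}. It is the union of the prime divisors of $X\times X$ along which $R$ is not invertible after common zeros and poles have been removed from its entries.

Let $P$ be the flip of $V\otimes V$, and set $R^\times:=(PR)^{t_1}$, where $t_1$ is transposition in the first factor. We call $R$ \emph{dualizable} if $R^\times$ is generically invertible. This is the usual hypothesis needed for crossing. It says that $R$ is a nondegenerate tensor in $\End V\otimes\End V$. In that case, the degeneracy divisor of $R^\times$ is called the \emph{crossing divisor}.

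\begin{Theorem}[Corollary~\ref{cor:main}]\label{thm:intro:sep}
Let $R$ be a regular solution on a smooth irreducible variety $X$. Let $D$ be a component of the degeneracy divisor, or of the crossing divisor if $R$ is dualizable. Assume that $D$ dominates both factors of $X\times X$. Then a general point of $D$ lies on a product $E\times F\subseteq D$ of two prime divisors of $X$. Near such a point, $D$ is given by an equation
\[
f(x)=g(y),
\]
where $f$ and $g$ are branches of algebraic functions on $X$.
\end{Theorem}

Thus each singularity involves one function of $x$ and one function of $y$, whatever the dimension of $X$ is. In particular, the hypersurface $\sum x_iy_i=0$ above does not occur. Regularity cannot be dropped, because \eqref{eqn:YB} holds whenever $PR$ is diagonal.

The idea of the proof is as follows. Each $y\in X$ gives a simple module $V_y$, whose Lax operator is $R(\cdot,y)$. For a module $S$ and a prime divisor $E\subset X$, an integer $d_E(S)\ge0$ measures how badly the Lax operator of $S$ degenerates along $E$. We first show that the Lax operator of a simple module, viewed projectively, is defined on the whole of $X$. Hence, if it vanishes at a point, then it vanishes along a divisor. It follows that $d_E$ drops when we fuse a simple module with $V_x$ for a general $x\in E$.

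Now suppose that $\{x\}\times F\subseteq D$. We fuse $V_x$ at points of $F$ until $d_F$ becomes zero. The resulting module degenerates along finitely many divisors. We show that only finitely many divisors can therefore occur as the component through $x$ of the fiber of $D$ over $y$, as $y$ moves in $F$. This gives $E\times F\subseteq D$.

\subsubsection{Parameter groups}

For a group $G$, the substitution $R(x,y)=\sR(yx^{-1})$ turns \eqref{eqn:YB} and regularity into
\begin{equation}\label{eqn:YBG}
\sR_{12}(h)\,\sR_{23}(hg)\,\sR_{12}(g)=\sR_{23}(g)\,\sR_{12}(hg)\,\sR_{23}(h),\qquad \sR(1)=\id .
\end{equation}

\begin{Theorem}[Theorems~\ref{thm:alg:group} and~\ref{thm:Lie}]\label{thm:intro:group}
The following hold.
\begin{enumerate}
\item Let $\sR$ be a rational solution of \eqref{eqn:YBG} on a connected algebraic group $G$. Then every component of its degeneracy divisor is a coset of a subgroup of codimension one. The same is true for the crossing divisor if $\sR$ is dualizable.
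\item Let $G$ be a complex Lie group. Then \eqref{eqn:YBG} has, for some $V$, a dualizable solution holomorphic near $1$ if and only if the Lie algebra of $G$ has $\CC$ or $\fsl_2$ as a quotient.
\end{enumerate}
\end{Theorem}

In particular, there is no analogue of the free-fermion solution for $\SL_3$, or for any other simple group of rank at least two.

\subsubsection{Reduction to one variable}

The derivative $H_\xi\in\End V\otimes \End V$ of $R(x,\cdot)$ along a tangent vector $\xi$ at $x$ is a \emph{Hamiltonian density} of $R$. We call it \emph{nondegenerate} if its projection to $\fsl(V)\otimes\fsl(V)$ is a nondegenerate tensor. Under this hypothesis, the conclusion of Belavin--Drinfeld carries over to the quantum equation.

\begin{Theorem}[see Theorem~\ref{thm:one} for the precise statement]\label{thm:intro:one}
Suppose that a regular solution $R$ has a nondegenerate Hamiltonian density. Then, near a general point, there is a function $f$ such that $R(x,y)$ depends only on $f(x)$ and $f(y)$, up to multiplication on both sides by operators $a\otimes b$ with $a,b\in\GL(V)$.
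\end{Theorem}

\begin{Remark}
These results do not classify the regular solutions. Without the hypothesis of Theorem~\ref{thm:intro:one}, we control the singularities of $R$, but we do not prove that the separated variables determine $R$ itself.
\end{Remark}

\subsection{Related works}

Algebro-geometric studies of spectral varieties go back to Krichever \cite{Kr} and Maillard \cite{Ma}. The observation that \eqref{eqn:YB} forces algebraicity, which we use in Proposition~\ref{prop:algebraic}, belongs to that line of work. For regular solutions of difference form, Sanatani--Shiraishi--Ishii \cite{SSI} prove meromorphic continuation to the plane. For $\dim V=2$, Corcoran--de Leeuw \cite{CL} classify the regular solutions, and de Leeuw--Posch \cite{LP} treat the nonregular ones. The nonabelian parametrization of the free-fermion model appears in Korepin--Bogoliubov--Izergin \cite{KBI} and in Brubaker--Bump--Friedberg \cite{BBF}.

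Our method borrows from the work of Kang--Kashiwara--Kim--Oh on quantum affine algebras and quiver Hecke algebras, where there is a single spectral variable. Lemma~\ref{lem:socle} is their theorem on simple socles \cite{KKKO1}, and we follow their proof. The integer $d_E$ is modeled on the invariant $\mathfrak{d}$ of \cite{KKKO2}, whose decrease under fusion is known in that setting. What we add is Proposition~\ref{prop:morphism}, which has content only when $\dim X\ge 2$, and the use of these tools to determine the shape of the degeneracy divisor. All the statements on modules that we need are proved below.

\subsection{Organization of this paper}

Section~\ref{section:regular} collects basic facts on regular solutions. In Section~\ref{section:modules}, we study Lax operators of simple modules. In Section~\ref{section:separation}, we state and prove the separation theorem. We apply it to parameter groups in Section~\ref{section:groups}, and to nondegenerate Hamiltonians in Section~\ref{section:one}.

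\section{Regular solutions}\label{section:regular}

In this section, we fix the terminology, adjoin duals to a dualizable solution, and reduce holomorphic solutions to rational ones.

\subsection{Notation and conventions}

Varieties are quasi-projective over $\CC$. A smooth variety is allowed to be disconnected, and ``general'' then refers to a dense open subset. We write $A\sim B$ if two matrix-valued functions differ by a nonzero scalar function.

Let $M$ be a generically invertible rational matrix function on a smooth variety $Z$. We write $[M]$ for the induced rational map to projective space. It is defined outside a subset of codimension at least two. For a prime divisor $E\subset Z$, let $\ord_E(M)$ be the least order along $E$ of an entry of $M$. We set
\[
d_E(M):=-\ord_E(M)-\ord_E(M^{-1}).
\]
This is a nonnegative integer, and it is unchanged when $M$ is rescaled or inverted. It vanishes if and only if a scalar multiple of $M$ is invertible over the local ring of $Z$ at $E$.

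Let $\Deg(M)$ be the union of the finitely many $E$ with $d_E(M)>0$. Near a point where $[M]$ is defined, we can rescale $M$ to be a nowhere vanishing morphism, and then $\Deg(M)=\{\det M=0\}$ there.

\begin{Definition}
Let $X$ be a smooth variety. A \emph{regular solution} on $X$ is a generically invertible rational map $R\colon X\times X\dashrightarrow\End(V\otimes V)$ that satisfies \eqref{eqn:YB} and takes the value $\id$ at a general point of the diagonal. We say that $X$ is \emph{adapted} to $R$ if the following hold for every $x\in X$:
\begin{enumerate}
\item[(i)] $R$ is defined at $(x,x)$, and $R(x,x)=\id$;
\item[(ii)] $R$ is defined and invertible at $(w,x)$ and at $(x,w)$ for general $w\in X$.
\end{enumerate}
\end{Definition}

Every sufficiently small dense open subset of $X$ is adapted.

We fix a basis of $V$ in order to form transposes. For $a,b\in\End V$, the entry of $(P(a\otimes b))^{t_1}$ in row $(i,l)$ and column $(k,j)$ is $a_{li}b_{kj}$. Hence $R^\times=(PR)^{t_1}$ is the matrix of the tensor $R\in\End V\otimes\End V$ with respect to two fixed bases of $\End V$. In particular, $R^\times(x,x)$ has rank one.

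\subsection{Unitarity and duals}

We will use the following elementary fact several times. If $A,B\in\End(V\otimes V)$ satisfy $A_{12}=B_{23}$, then $A=\id\otimes\, c$ and $B=c\otimes\id$ for some $c\in\End V$. The two lemmas below are standard.

\begin{Lemma}\label{lem:unitarity}
A regular solution satisfies $R(y,x)\sim R(x,y)^{-1}$.
\end{Lemma}

\begin{proof}
Putting $z=x$ in \eqref{eqn:YB}, we get $R(y,x)R(x,y)=\id\otimes\, c$ and $R(x,y)R(y,x)=c\otimes\id$ for some $c=c(x,y)$. Exchanging $x$ and $y$ gives $c(x,y)\otimes \id=\id\otimes\, c(y,x)$. Thus $c$ is a scalar.
\end{proof}

\begin{Lemma}\label{lem:double}
Let $R$ be a dualizable regular solution on $X$, and let $X^*=\{x^*\mid x\in X\}$ be a second copy of $X$. Then $R$ extends to a regular solution on $X\sqcup X^*$ such that
\begin{equation}\label{eqn:mixed}
R(x^*,y)\sim R^\times(y,x)^t\,P .
\end{equation}
\end{Lemma}

\begin{proof}
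Set $\bR:=PR$. Then \eqref{eqn:YB} becomes
\begin{equation}\label{eqn:YB2}
\bR_{12}(x,y)\,\bR_{13}(x,z)\,\bR_{23}(y,z)=\bR_{23}(y,z)\,\bR_{13}(x,z)\,\bR_{12}(x,y).
\end{equation}
We define
\[
\bR(x^*,y):=(\bR(x,y)^{-1})^{t_1},\qquad \bR(y,x^*):=P\,\bR(x^*,y)^{-1}P,\qquad \bR(x^*,y^*):=\bR(x,y)^t .
\]
By Lemma~\ref{lem:unitarity}, we have $\bR(x^*,y)\sim P\,\bR(y,x)^{t_2}P=P\,R^\times(y,x)^tP$. This proves \eqref{eqn:mixed} and shows that the inverse in the second formula exists. We also have $\bR(x^*,x^*)=P^t=P$, so the extension is regular. For $x\in X$ and $\eta,\zeta\in X\sqcup X^*$, these formulas give
\[
\text{(a)}\ \ \bR(\zeta,\eta)\sim P\,\bR(\eta,\zeta)^{-1}P,\qquad\qquad
\text{(b)}\ \ \bR(x^*,\eta)\sim(\bR(x,\eta)^{-1})^{t_1}.
\]

It remains to check \eqref{eqn:YB2} when some arguments are starred. Suppose that it holds for one triple. Multiplying it on both sides by $\bR_{12}^{-1}$, or on both sides by $\bR_{23}^{-1}$, and using (a), we see that it holds for all permutations of that triple. It can also be written as $\bR_{23}\bR_{12}^{-1}\bR_{13}^{-1}=\bR_{13}^{-1}\bR_{12}^{-1}\bR_{23}$. Transposing in the first factor, we obtain
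\[
\bR_{23}\,(\bR_{13}^{-1})^{t_1}(\bR_{12}^{-1})^{t_1}=(\bR_{12}^{-1})^{t_1}(\bR_{13}^{-1})^{t_1}\,\bR_{23}.
\]
By (b), we may therefore put a star on an unstarred first argument. Every case is reached from the unstarred one by these two operations.
\end{proof}

\subsection{Holomorphic solutions}

Let $U$ be a connected complex manifold. A \emph{holomorphic regular solution} on $U$ is a holomorphic map $R\colon U\times U\to\End(V\otimes V)$ that satisfies \eqref{eqn:YB} and $R(u,u)=\id$.

\begin{Proposition}\label{prop:algebraic}
Let $R$ be a holomorphic regular solution on $U$. Then there exist an irreducible variety $\overline X$, a holomorphic map $\lambda\colon U\to\overline X$ with Zariski dense image, and a regular solution $\widetilde R$ on a smooth dense open subset $X\subseteq\overline X$ with the following property. For every $u_0\in\lambda^{-1}(X)$, we have
\[
R(u,v)=c(u,v)\,\widetilde R(\lambda(u),\lambda(v))
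\]
near $(u_0,u_0)$, where $c$ is a nowhere vanishing holomorphic function.
\end{Proposition}

\begin{proof}
Fix $o\in U$, set $\lambda(u):=R(u,o)$, and let $\overline X$ be the Zariski closure of $\lambda(U)$ in $\End(V\otimes V)$. By the identity theorem, $\overline X$ is irreducible, and every nonempty open subset of $U$ has Zariski dense image in it. For $p,q\in\overline X$, consider the linear equation
\[
q_{12}\,p_{23}\,T_{12}=T_{23}\,p_{12}\,q_{23}
\]
in $T\in\End(V\otimes V)$. When $(p,q)=(\lambda(u),\lambda(v))$, it is solved by $R(u,v)$. By density, it has a nonzero solution for all $(p,q)$.

Let $\Omega$ be the open set of pairs for which the solutions form a line spanned by an element of nonzero trace. For $p=q=\lambda(o)=\id$, the equation is $T_{12}=T_{23}$, whose solutions are the scalars. Hence $\Omega$ meets the diagonal. On $\Omega$, let $\widetilde R(p,q)$ be the solution of trace $(\dim V)^2$. This is a morphism, and $\widetilde R(p,p)=\id$.

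Let $X$ be the set of smooth points $p$ with $(p,p)\in\Omega$. The required formula holds with $c=\operatorname{tr}(R)/(\dim V)^2$. By density again, $\widetilde R$ satisfies \eqref{eqn:YB}.
\end{proof}

We may replace $X$ by any smaller dense open subset, and $\lambda^{-1}(X)$ is then still dense and open in $U$.

\section{Lax operators of simple modules}\label{section:modules}

Throughout this section, $R$ is a regular solution on an adapted variety $X$.

\subsection{Modules}

\begin{Definition}
A \emph{module} is a finite-dimensional vector space $W$ together with a generically invertible rational map $L=L_W\colon X\dashrightarrow\Hom(V\otimes W,W\otimes V)$, called its \emph{Lax operator}, such that
\begin{equation}\label{eqn:RLL}
R_{23}(w,z)\,L_{12}(w)\,L_{23}(z)=L_{12}(z)\,L_{23}(w)\,R_{12}(w,z)
\end{equation}
as maps $V\otimes V\otimes W\to W\otimes V\otimes V$.
\end{Definition}

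A \emph{submodule} is a subspace $Y\subseteq W$ with $L(w)(V\otimes Y)\subseteq Y\otimes V$ for general $w$. This inclusion is then an equality for general $w$. A nonzero module is \emph{simple} if it has no proper nonzero submodule. A \emph{homomorphism} is a linear map $\phi\colon A\to B$ with $L_B(\id\otimes\,\phi)=(\phi\otimes\id)L_A$. Its kernel and image are submodules.

The tensor product $A\otimes B$ is a module with Lax operator $(L_B)_{23}(L_A)_{12}$. For $x\in X$, the space $V$ with Lax operator $R(\cdot,x)$ is a module, which we denote by $V_x$. It is simple. Indeed, letting $w\to x$, we see that a submodule $Y$ satisfies $V\otimes Y\subseteq Y\otimes V$, so that $Y=0$ or $Y=V$.

For a nonzero module $W$, we write $d_E(W):=d_E(L_W)$ and $\Deg(W):=\Deg(L_W)$. The following properties are immediate from the definitions.
\begin{enumerate}
\item[(D1)] If $Y\subseteq W$ is a nonzero submodule, then $d_E(Y)\le d_E(W)$.
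\item[(D2)] If $d_E(B)=0$, then $d_E(A\otimes B)=d_E(B\otimes A)=d_E(A)$.
\item[(D3)] If $x\in E$, then $d_E(V_x)=0$.
\end{enumerate}

\begin{Remark}\label{rem:mirror}
Invert \eqref{eqn:RLL} and reverse the order of all tensor factors. The result is \eqref{eqn:RLL} for the operator $L^{-1}$, with its factors reversed, and for the regular solution $PR^{-1}P$. This operation preserves submodules and the numbers $d_E$. It takes $V_x$ to $V_x$ and reverses tensor products. We call it \emph{reflection}, and use it to obtain the mirror image of each statement below.
\end{Remark}

\begin{Lemma}\label{lem:support}
Let $Y$ be a submodule of $A\otimes B$. Then the following are submodules:
\begin{enumerate}
\item the smallest subspace $A'\subseteq A$ with $Y\subseteq A'\otimes B$;
\item the largest subspace $B'\subseteq B$ with $A\otimes B'\subseteq Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We evaluate the Lax operators at a general point. We have $(L_B)_{23}(L_A)_{12}(V\otimes Y)\subseteq A'\otimes B\otimes V$. Since $L_B$ is invertible, we get $(L_A)_{12}(V\otimes Y)\subseteq A'\otimes V\otimes B$. Applying linear forms on $B$ gives $L_A(V\otimes A')\subseteq A'\otimes V$. This proves (1).

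Since $L_A$ is invertible, $(L_A)_{12}(V\otimes A\otimes B')=A\otimes V\otimes B'$. Hence $A\otimes L_B(V\otimes B')\subseteq Y\otimes V$. Applying linear forms on $V$ gives $L_B(V\otimes B')\subseteq B'\otimes V$. This proves (2).
\end{proof}

\subsection{Simple submodules of tensor products}

Let $W$ be a nonzero module and let $x\in X$. A \emph{limit} of $L_W$ at $x$ is a nonzero map $\rho\colon V\otimes W\to W\otimes V$ such that $(x,[\rho])$ lies in the closure of the graph of $[L_W]$. Limits exist, because projective space is compact. Letting $z\to x$ in \eqref{eqn:RLL}, we see that every limit is a homomorphism $V_x\otimes W\to W\otimes V_x$.

\begin{Lemma}[cf.\ \cite{KKKO1}]\label{lem:socle}
Let $S$ be a simple module, and let $\rho$ be a limit of $L_S$ at $x$. Then every nonzero submodule of $S\otimes V_x$ contains $\im\rho$. Each of $S\otimes V_x$ and $V_x\otimes S$ has a unique simple submodule.
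\end{Lemma}

\begin{proof}
Let $Y\subseteq S\otimes V_x$ be a nonzero submodule. For general $w$, we have
\[
R_{23}(w,x)\,L_S(w)_{12}\,(V\otimes Y)\subseteq Y\otimes V .
\]
Passing to the limit and using $R(x,x)=\id$, we get $\rho_{12}(V\otimes Y)\subseteq Y\otimes V$. Applying linear forms to the last factor gives $\rho(V\otimes S')\subseteq Y$, where $S'$ is the smallest subspace with $Y\subseteq S'\otimes V$. By Lemma~\ref{lem:support}~(1), we have $S'=S$. Thus $\im\rho\subseteq Y$, and $\im \rho$ is the unique simple submodule of $S\otimes V_x$. The assertion on $V_x\otimes S$ follows by reflection.
\end{proof}

\subsection{Absence of points of indeterminacy}

The next proposition is the first key step.

\begin{Proposition}\label{prop:morphism}
Let $S$ be a simple module. Then $[L_S]$ and $[L_S^{-1}]$ are defined at every point of $X$.
\end{Proposition}

\begin{proof}
By reflection, it is enough to treat $[L_S]$. Since $X$ is smooth, Zariski's main theorem reduces us to showing that any two limits $\rho,\rho'$ of $L_S$ at a point $x$ are proportional.

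In \eqref{eqn:RLL}, let $w$ and $z$ tend to $x$ in such a way that $[L_S(w)]\to[\rho]$ and $[L_S(z)]\to[\rho']$. Since $R(w,z)\to\id$, we obtain $\rho_{12}\,\rho'_{23}=\rho'_{12}\,\rho_{23}$. Let $(e_i)$ be a basis of $V$. Define $\rho_{ij}\in\End S$ by $\rho(e_i\otimes s)=\sum_j\rho_{ij}(s)\otimes e_j$, and define $\rho'_{ij}$ in the same way. Then
\begin{equation}\label{eqn:exchange}
\rho_{ij}\,\rho'_{kl}=\rho'_{ij}\,\rho_{kl}\qquad\text{for all $i,j,k,l$.}
\end{equation}

Let $\rho^\sharp\colon S\to\bigoplus_{i,j}S$ be the map with components $\rho_{ij}$, and define $\rho'^{\sharp}$ likewise. By Lemma~\ref{lem:support}~(1), applied to $\im\rho$, the images of the $\rho_{kl}$ span $S$. Hence \eqref{eqn:exchange} gives $\im\rho'^\sharp\subseteq\im\rho^\sharp$. We can therefore write $\rho'^\sharp=\rho^\sharp\circ c$ with $c\in\End S$.

Let $s$ be an eigenvector of $c$, with eigenvalue $\mu$. Then the kernel of the homomorphism $\rho'-\mu\rho$ contains $V\otimes s$. By Lemma~\ref{lem:support}~(2) and the simplicity of $S$, this kernel is the whole of $V_x\otimes S$. Thus $\rho'=\mu\rho$.
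\end{proof}

\begin{Corollary}\label{cor:simple}
Let $S$ be a simple module, and let $y\notin\Deg(S)$. Then $S\otimes V_y$ and $V_y\otimes S$ are simple and isomorphic to each other.
\end{Corollary}

\begin{proof}
By Proposition~\ref{prop:morphism}, the limit of $L_S$ at $y$ is invertible. Now apply Lemma~\ref{lem:socle}.
\end{proof}

\subsection{Fusion at a point of a divisor}

The second key step is the following.

\begin{Proposition}\label{prop:drop}
Let $S$ be a simple module, and let $E$ be a component of $\Deg(S)$. Let $x\in E$ be a point that lies on no other component of $\Deg(S)$. If $Y$ is the simple submodule of $V_x\otimes S$ or of $S\otimes V_x$, then
\[
d_E(Y)<d_E(S).
\]
\end{Proposition}

\begin{proof}
By reflection, we may assume that $Y\subseteq V_x\otimes S$. Rescaling a Lax operator changes neither the submodules nor $d_E$. By Proposition~\ref{prop:morphism}, we may thus assume that $L_S$ is a nowhere vanishing morphism on a Zariski neighborhood $O$ of $x$. After shrinking $O$, the operator $L_S(w)$ is invertible exactly for $w\in O\setminus E$, and $R(w,x)$ is defined and invertible for all $w\in O$.

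The kernel of $L_S(x)$ is a nonzero submodule of $V_x\otimes S$, so it contains $Y$. The Lax operator
\[
L_Y(w)=L_S(w)_{23}\,R_{12}(w,x)\big|_{V\otimes Y}
\]
is a morphism on $O$, and it is invertible on $O\setminus E$. Since $R(x,x)=\id$ and $L_S(x)Y=0$, we have $L_Y(x)=0$.

Now we apply Proposition~\ref{prop:morphism} to $Y$. Near $x$, we can write $L_Y=hM$, where $M$ is a nowhere vanishing morphism and $h$ is a regular function. We have $h(x)=0$. The zero set of $h$ has codimension one and is contained in $E$, so $h$ vanishes along $E$. Hence $\ord_E(L_Y)>0=\ord_E(L_S)$.

On the other hand, $L_Y(w)^{-1}$ is a restriction of $R_{12}(w,x)^{-1}L_S(w)_{23}^{-1}$. It follows that $\ord_E(L_Y^{-1})\ge\ord_E(L_S^{-1})$. Adding the two inequalities completes the proof.
\end{proof}

\section{Separation of spectral parameters}\label{section:separation}

In this section, we prove Theorem~\ref{thm:intro:sep} in a more precise form.

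\subsection{Main results}

Let $R$ be a regular solution on an adapted variety $X$, and let $D$ be an irreducible component of $\Deg(R)$. We set
\[
D_y:=\{w\in X\mid (w,y)\in D\},\qquad D^x:=\{z\in X\mid (x,z)\in D\}.
\]
Since $X$ is adapted, each of these sets is empty or of pure codimension one. In particular, each projection maps $D$ dominantly to a connected component of $X$.

Let $D^\circ\subseteq D$ be the dense open set of points at which $[R]$ is defined, $\Deg(R)$ is smooth, and both projections $D\to X$ are smooth. For $(x,y)\in D^\circ$, let $E(x,y)$ be the unique component of $D_y$ through $x$, and let $F(x,y)$ be the unique component of $D^x$ through $y$. Note that $E(x,y)$ is a component of $\Deg(V_y)$, and that it is the only one through $x$.

\begin{Theorem}\label{thm:main}
With the above notation, the following hold.
\begin{enumerate}
\item For every $(x,y)\in D^\circ$, we have $E(x,y)\times F(x,y)\subseteq D$.
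\item Every point of $D$ lies on a product $E\times F\subseteq D$ of two prime divisors of $X$.
\item Near every point of $D^\circ$, the divisor $D$ is given by $f(x)=g(y)$, where $f$ and $g$ are submersions that are branches of algebraic functions.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:main}
Let $R$ be a regular solution on a smooth irreducible variety $X$. After $X$ is replaced by a dense open subset, the conclusions of Theorem~\ref{thm:main} hold for every component of $\Deg(R)$. If $R$ is dualizable, they also hold for every component of $\Deg(R^\times)$.
\end{Corollary}

\begin{proof}
For the first assertion, shrink $X$ so that it is adapted. For the second, shrink $X$ so that $X\sqcup X^*$ is adapted to the solution of Lemma~\ref{lem:double}. By \eqref{eqn:mixed}, the part of its degeneracy divisor in $X^*\times X$ is $\Deg(R^\times)$ with the two factors exchanged.
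\end{proof}

A divisor that dominates both factors survives the shrinking of $X$. Hence Theorem~\ref{thm:intro:sep} follows from Corollary~\ref{cor:main} by taking closures.

\subsection{Proof of Theorem~\ref{thm:main}~(1)}

We begin by removing the degeneracy of $V_x$ along a given divisor.

\begin{Lemma}\label{lem:saturate}
Let $x\in X$, and let $F\subset X$ be a prime divisor. Then there exist simple modules $N$ and $W\subseteq V_x\otimes N$ such that $d_F(N)=d_F(W)=0$.
\end{Lemma}

\begin{proof}
Consider the pairs of simple modules $N$ and $W\subseteq V_x\otimes N$ with $d_F(N)=0$. One such pair is given by $N=\CC$ with $L_N=\id$, and $W=V_x$. Choose a pair for which $d_F(W)$ is least.

Suppose that $d_F(W)>0$. Take $y\in F$ outside $\Deg(N)$ and outside the other components of $\Deg(W)$. By Corollary~\ref{cor:simple}, the module $N':=N\otimes V_y$ is simple. By (D2) and (D3), we have $d_F(N')=0$. Let $W'$ be the simple submodule of $W\otimes V_y\subseteq V_x\otimes N'$. Then $d_F(W')<d_F(W)$ by Proposition~\ref{prop:drop}, which is a contradiction.
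\end{proof}

We now fix $(x,y_0)\in D^\circ$ and set $F:=F(x,y_0)$. We take $N$ and $W$ as in Lemma~\ref{lem:saturate}. Let $\mathcal E$ be the finite set of components of $\Deg(N)\cup\Deg(W)$. Since $F\notin\mathcal E$, the set
\[
F^\circ:=\{y\in F\mid (x,y)\in D^\circ,\ y\notin\Deg(N)\cup\Deg(W)\}
\]
is dense and open in $F$. We claim that $E(x,y)\in\mathcal E$ for every $y\in F^\circ$.

Let $y\in F^\circ$, and let $Y$ be the simple submodule of $V_x\otimes V_y$. By Corollary~\ref{cor:simple}, the modules $W\otimes V_y$ and $V_y\otimes N$ are simple, and we have
\[
W\otimes V_y\subseteq V_x\otimes N\otimes V_y\cong V_x\otimes(V_y\otimes N).
\]
By Lemma~\ref{lem:socle}, the module on the right has a unique simple submodule. That submodule is therefore the image of $W\otimes V_y$, and it is contained in the nonzero submodule $Y\otimes N$. Thus $W\otimes V_y$ embeds in $Y\otimes N$.

Set $E:=E(x,y)$, and suppose that $E\notin\mathcal E$. Then $d_E(W)=d_E(N)=0$, so (D1) and (D2) give
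\[
d_E(V_y)=d_E(W\otimes V_y)\le d_E(Y\otimes N)=d_E(Y).
\]
However, $E$ is the only component of $\Deg(V_y)$ through $x$, and hence $d_E(Y)<d_E(V_y)$ by Proposition~\ref{prop:drop}. This contradiction proves the claim.

Since $\mathcal E$ is finite and $F$ is irreducible, a single $E\in\mathcal E$ equals $E(x,y)$ for a Zariski dense set of $y\in F$. As $D$ is closed, we get $E\times F\subseteq D$. In particular, $x\in E\subseteq D_{y_0}$, so that $E=E(x,y_0)$. This proves (1). \qed

\subsection{Proof of Theorem~\ref{thm:main}~(2) and (3)}

To prove (2), consider the closed set
\[
Z:=\{(x,y,x',y')\in X^4\mid (x,y),\,(x',y),\,(x,y'),\,(x',y')\in D\}.
\]
Its fiber over $(x,y)\in D$ is $D\cap(D_y\times D^x)$. The local dimension of this fiber at the point $(x',y')=(x,y)$ is an upper semicontinuous function on $D$. By (1), it is at least $\dim D-1$ on $D^\circ$, and hence on the whole of $D$. Since $D_y\times D^x$ has pure dimension $\dim D-1$, one of its components through $(x,y)$ lies in $D$. Such a component is a product of two prime divisors.

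We prove (3). Let $(x_0,y_0)\in D^\circ$, and let $\Phi(x,y)$ be a reduced local equation of $D$. Choose algebraic local coordinates centered at $x_0$ and $y_0$ such that $\partial\Phi/\partial x_1$ and $\partial\Phi/\partial y_1$ do not vanish at $(x_0,y_0)$. Let $\gamma(t)$ be the point of the $y_1$-axis with coordinate $t$. Let $\delta(t)$ be the point of the $x_1$-axis with $\Phi(\delta(t),\gamma(t))=0$. By the implicit function theorem, the equations
\[
\Phi\bigl(x,\gamma(f(x))\bigr)=0,\qquad \Phi\bigl(\delta(g(y)),y\bigr)=0
\]
define branches $f$ and $g$ of algebraic functions near $x_0$ and $y_0$. They satisfy $f(\delta(t))=g(\gamma(t))=t$, so they are submersions.

Choose small neighborhoods on which the fibers of $f$ and $g$ are connected and meet the axes. Then $f^{-1}(t)\subseteq E(\delta(t),\gamma(t))$ and $g^{-1}(t)\subseteq F(\delta(t),\gamma(t))$. By (1), the hypersurface $f(x)=g(y)$ is contained in $D$. Since $D$ is smooth at $(x_0,y_0)$, the two coincide near this point. \qed

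\section{Parameter groups}\label{section:groups}

In this section, we apply the separation theorem to equation \eqref{eqn:YBG}.

\subsection{Examples}

The first two examples are well known.

\begin{Example}\label{eg:Yang}
For $G=\CC$, Yang's matrix $\sR(u)=\id+uP$ solves \eqref{eqn:YBG}. It is dualizable, because $\sR^\times(u)=P^{t_1}+u\id$.
\end{Example}

\begin{Example}[free fermions \cite{KBI, BBF}]\label{eg:ff}
Let $V$ have basis $v_0,v_1$. In the basis $v_0\otimes v_0$, $v_1\otimes v_0$, $v_0\otimes v_1$, $v_1\otimes v_1$, we set
\[
\sR(g):=\begin{pmatrix} a&0&0&0\\ 0&1&b&0\\ 0&-c&1&0\\ 0&0&0&d\end{pmatrix}
\qquad\text{for}\quad g=\begin{pmatrix}a&b\\ c&d\end{pmatrix}\in\SL_2 .
\]
Identify $V^{\otimes n}$ with the exterior algebra of $\CC^n$. Then $\sR(g)$ is $a$ times the operator induced by
\[
M(g):=\frac1a\begin{pmatrix}1&b\\ -c&1\end{pmatrix}.
\]
Equation \eqref{eqn:YBG} thus reduces to the identity $M_{12}(h)M_{23}(hg)M_{12}(g)=M_{23}(g)M_{12}(hg)M_{23}(h)$ between $3\times3$ matrices, which follows from $\det g=\det h=1$. We have
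\[
\det\sR(g)=a^2d^2,\qquad \det\sR^\times(g)=-b^2c^2 .
\]
Hence $\sR$ is dualizable. Its crossing divisor consists of two Borel subgroups, and its degeneracy divisor consists of two cosets of Borel subgroups.
\end{Example}

\begin{Example}
For any group $G$ and any representation $\pi$ of $G$ on $V$, the map $\sR(g)=\pi(g)\otimes\pi(g)^{-1}$ solves \eqref{eqn:YBG}. Here $\sR^\times$ has rank one everywhere. Thus dualizability cannot be omitted from Theorem~\ref{thm:intro:group}~(2).
\end{Example}

\subsection{Algebraic groups}

\begin{Theorem}\label{thm:alg:group}
Let $\sR$ be a rational solution of \eqref{eqn:YBG} on a connected algebraic group $G$. Let $\Theta$ be a component of $\Deg(\sR)$, or of $\Deg(\sR^\times)$ if $\sR$ is dualizable. Then $\Theta$ is a coset of a connected closed subgroup of codimension one.

Further, all such $\Theta$ are invariant under a closed normal subgroup $K$ such that $G/K$ embeds in a product of elliptic curves and copies of $\PGL_2$.
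\end{Theorem}

\begin{proof}
We apply Theorem~\ref{thm:intro:sep} to $R(x,y)=\sR(yx^{-1})$ and $D=\{(x,y)\mid yx^{-1}\in\Theta\}$. It gives a point $(x,y)\in D$ and prime divisors $E\ni x$ and $F\ni y$ with $FE^{-1}\subseteq\Theta$. We set
\begin{equation}\label{eqn:ABH}
a:=yx^{-1},\qquad A:=xE^{-1},\qquad B:=a^{-1}Fx^{-1},\qquad H:=a^{-1}\Theta .
\end{equation}
Then $A$, $B$, and $H$ are prime divisors through $1$, and $BA\subseteq H$. It follows that $A=B=H$ and $HH\subseteq H$. For $h\in H$, the inclusion $hH\subseteq H$ of prime divisors is an equality, so $h^{-1}\in H$. Thus $H$ is a subgroup, and $\Theta=aH$.

The connected group $G$ acts nontrivially on the smooth completion of the curve $G/H$. This completion therefore has genus zero or one, and $G$ acts through $\PGL_2$ or by translations. We let $K$ be the intersection of the kernels of these finitely many actions.
\end{proof}

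\subsection{Local Lie groups}

We use the following result, which goes back to Lie (see \cite{Ho}). Let $\mathfrak h$ be a subalgebra of codimension one of a finite-dimensional complex Lie algebra $\mathfrak g$. Then the quotient of $\mathfrak g$ by the largest ideal contained in $\mathfrak h$ is $\CC$, the nonabelian Lie algebra of dimension two, or $\fsl_2$. In each case, $\mathfrak g$ has $\CC$ or $\fsl_2$ as a quotient.

\begin{Theorem}\label{thm:Lie}
Let $G$ be a complex Lie group with Lie algebra $\mathfrak g$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] for some $V$ with $\dim V\ge2$, equation \eqref{eqn:YBG} has a solution $\sR$, holomorphic near $1$, such that the germ of $\det\sR^\times$ at $1$ is nonzero;
\item[(ii)] $\mathfrak g$ has $\CC$ or $\fsl_2$ as a quotient.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume (ii). A surjection from $\mathfrak g$ to $\CC$ or $\fsl_2$ integrates to a submersive local homomorphism. Pulling back Example~\ref{eg:Yang} or Example~\ref{eg:ff}, we obtain (i).

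Assume (i). Since $\sR^\times(1)$ has rank one, the zero set $\Theta$ of $\det\sR^\times$ is an analytic hypersurface through $1$. We apply Proposition~\ref{prop:algebraic} to $R(u,v)=\sR(vu^{-1})$ on a small connected neighborhood $U$ of $1$. The resulting solution $\widetilde R$ is dualizable. We shrink $X$ as in Corollary~\ref{cor:main}, and fix $x\in\lambda^{-1}(X)$.

Let $a$ be a smooth point of $\Theta$ close to $1$, and set $y:=ax$. Then $(\lambda(x),\lambda(y))$ lies in $\Deg(\widetilde R^\times)$. By Corollary~\ref{cor:main}, it lies on a product of two prime divisors contained in $\Deg(\widetilde R^\times)$. Since $\lambda$ has Zariski dense image, their preimages are analytic hypersurfaces. We thus obtain germs of hypersurfaces $E$ at $x$ and $F$ at $y$ with $FE^{-1}\subseteq\Theta$.

Define germs $A$, $B$, and $H$ at $1$ by \eqref{eqn:ABH}. Then $BA\subseteq H$, and $H$ is smooth. As before, we get $A=B=H$ and $HH\subseteq H$. Hence a left-invariant vector field that is tangent to $H$ at $1$ is tangent to $H$ near $1$. Such fields are closed under the bracket, so $T_1H$ is a subalgebra of codimension one. Now (ii) follows from the result recalled above.
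\end{proof}

\section{Reduction to one spectral variable}\label{section:one}

In this section, we prove Theorem~\ref{thm:intro:one}. We state it for holomorphic solutions. This includes rational solutions, restricted to a neighborhood of a general point.

\begin{Theorem}\label{thm:one}
Let $R$ be a holomorphic regular solution on $U$. Assume that $H_\xi$ is nondegenerate for some tangent vector $\xi$ of $U$. Then every point of a dense open subset of $U$ has a neighborhood $O$ and a holomorphic submersion $f\colon O\to\CC$ with the following property. If $x,x',y,y'\in O$ satisfy $f(x)=f(x')$ and $f(y)=f(y')$, then
\[
R(x,y)=(\alpha\otimes\beta)\,R(x',y')\,(\gamma\otimes\delta)
\]
for some $\alpha,\beta,\gamma,\delta\in\GL(V)$.
\end{Theorem}

\begin{proof}
We first treat a rational solution on an irreducible variety $X$. The hypothesis holds on a dense open subset, so we work near a general point $x_0$, with a tangent vector $\xi$ at $x_0$ for which $H_\xi$ is nondegenerate.

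Write the tensor $R$ as a block matrix with respect to $\End V=\CC\id\oplus\,\fsl(V)$. On the diagonal, its upper left entry $p$ is $1$, and the other blocks vanish. Let $\sigma$ be the Schur complement of $p$. Near the diagonal, we then have
\[
R^\times=A\,\diag(p,\sigma)\,A',
\]
where $A$ and $A'$ are invertible matrices of regular functions. Here $\sigma(x,x)=0$. The derivative $B$ of $\sigma(x_0,\cdot)$ along $\xi$ is the projection of $H_\xi$ to $\fsl(V)\otimes\fsl(V)$, which is invertible. In particular, $R$ is dualizable. We may assume that $X\sqcup X^*$ is adapted.

By \eqref{eqn:mixed} and Proposition~\ref{prop:morphism}, applied to the module $V_{x_0}$ on $X\sqcup X^*$, the map $y\mapsto[R^\times(x_0,y)^{-1}]$ is defined at $y=x_0$. Hence, as functions of $y$ near $x_0$,
\[
\diag(p^{-1},\sigma^{-1})=h^{-1}\diag(hp^{-1},\tau),
\]
where $h$ and $\tau$ are regular and do not vanish simultaneously. Along a curve tangent to $\xi$, the left-hand side tends projectively to $\diag(0,B^{-1})$. Thus $h(x_0)=0$ and $\tau(x_0)$ is invertible. Since $\sigma(x_0,\cdot)=h\tau^{-1}$, the whole matrix $\sigma(x_0,\cdot)$ vanishes on a hypersurface through $x_0$. The same is true at every point $x$ near $x_0$.

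Let $s$ be an entry of $\sigma$ for which the corresponding entry of $B$ is nonzero. It vanishes on the diagonal, so its derivatives along $\xi$ in both arguments are nonzero at $(x_0,x_0)$. Choose a neighborhood in which the slices $\{s(x,\cdot)=0\}$ are smooth and connected. By the previous paragraph and the identity theorem, $\sigma$ vanishes on each slice. Hence $\sigma=s\sigma_0$ with $\sigma_0$ holomorphic, and $\sigma_0(x_0,x_0)$ is a nonzero multiple of $B$.

It follows that, near $(x_0,x_0)$, the crossing divisor is the smooth hypersurface $s=0$, and $R^\times$ has rank one on it. By Theorem~\ref{thm:main}~(3), applied as in Corollary~\ref{cor:main}, this hypersurface is given by $f(x)=g(y)$. It contains the diagonal, so $g=f$.

Suppose now that $f(y)=f(y')$. Then $R(y',y)=a\otimes b$ with $a,b\in\GL(V)$. Equation \eqref{eqn:YB} for the triple $(x,y',y)$ can be rearranged as
\[
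b_3^{-1}\,R_{23}(x,y')^{-1}\,b_2\,R_{23}(x,y)=R_{12}(x,y)\,a_2\,R_{12}(x,y')^{-1}\,a_1^{-1}.
\]
Both sides therefore equal $c_2$ for some $c\in\GL(V)$, and we get
\[
R(x,y)=(b^{-1}\otimes\id)\,R(x,y')\,(c\otimes b).
\]
By Lemma~\ref{lem:unitarity}, we can change the first argument in the same way. This proves the theorem for rational solutions.

In general, we apply the above to the solution $\widetilde R$ of Proposition~\ref{prop:algebraic}. Modulo scalars, $H_\xi$ is the Hamiltonian density of $\widetilde R$ along $d\lambda(\xi)$. When it is nondegenerate, the function $f$ constructed above has nonzero derivative along $d\lambda(\xi)$. Hence $f\circ\lambda$ is a submersion with the required property.
\end{proof}

\end{document}
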